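\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KO}{\mathbb{K}}
\newcommand{\Boot}{\mathcal{B}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pdim}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
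\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The equivariant bootstrap class]{Characterization of the equivariant
bootstrap class by crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If an action of a finite group $G$ lies in the equivariant bootstrap class, then
its crossed products by subgroups satisfy the UCT. Meyer, and later Meyer and
Nadareishvili, raised the question of the converse. We show that the converse
fails for every $G\neq1$: there is an outer action on a simple, purely infinite,
separable, exact $C^*$-algebra that is non-zero in $\KK^G$ although all its
crossed products are $\KK$-contractible.
We also determine what the crossed products miss. An action whose crossed
products satisfy the UCT splits uniquely into a bootstrap summand and a summand
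with $\KK$-contractible crossed products. The second summand vanishes exactly
when explicit obstruction classes, one for each conjugacy class of cyclic
subgroups, are nilpotent. Among compact Lie groups, crossed products characterize
the bootstrap class precisely for the connected ones.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~Gabe and G.~Szab\'o, two outer actions of a finite group $G$ on
stable Kirchberg algebras are cocycle conjugate exactly when they are
$\KK^G$-equivalent, \cite{GS}. The \mbox{$\K$-theoretic} invariants that are known
to decide $\KK^G$-equivalence, \cite{Koh,Mey21,MNa24,MNa26}, apply to actions in
the equivariant bootstrap class, that is, to actions $\KK^G$-equivalent to an
action on a type~I algebra. To use them, one must be able to recognize this class.

There is a natural test. If $\A$ is in the equivariant bootstrap class, then
$\A\rtimes H$ satisfies the UCT for every subgroup $H$. Whether this test is also
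sufficient was left open by R.~Meyer for groups of prime order, \cite{Mey21}, and
by R.~Meyer and G.~Nadareishvili for all finite groups, \cite{MNa24}.

In this article we show that the test is insufficient for every non-trivial finite
group, and we find the conditions that must be added to it. The counterexamples
rest on G.~Skandalis's use of Kazhdan projections, \cite{Ska}. The positive results
adapt the method by which S.~Arklint, G.~Restorff and E.~Ruiz made an obstruction
group vanish for real rank zero algebras over the pseudo-circle,
\cite[\S\S5--6]{ARR}. That method combines a parity condition on $\K$-theory with
a reduction to building blocks that are induced and coinduced at the same time.

Notation is fixed in \S\ref{sec:pre}. The results are stated and compared with
earlier work in \S\ref{sec:overview}, and the remaining sections contain the
proofs.

\section{Prerequisites}\label{sec:pre}

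All $C^*$-algebras on which we evaluate $\KK$-theory are separable. Except in
Theorem~\ref{thm-lie} and \S\ref{sec:lie}, the group $G$ is finite.

\subsection{The category $\KK^G$}

The Kasparov category $\KK^G$ of $G$-$C^*$-algebras is triangulated and has
countable direct sums, so idempotents split in it, \cite{MN06}. The suspension
$\Sigma$ satisfies $\Sigma^2\cong\id$. We write $\simeq$ for equivalence in $\KK^G$
or in $\KK$. The representation ring $R(G)$ acts on all morphism groups,
compatibly with composition. Restriction, induction, crossed products and minimal
tensor products are triangulated functors that preserve countable direct sums.
A homotopy invariant, stable, split exact functor from $G$-$C^*$-algebras to
abelian groups factors through $\KK^G$, \cite{Tho}.

Induction is both left and right adjoint to restriction. Together with the
Green--Julg theorem and its dual, this gives
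\begin{equation}\label{eq-adj}
\begin{aligned}
\KK^G_*(C(G/H)\otimes\E,\A)&\cong\KK_*(\E,\A\rtimes H),\\
\KK^G_*(\A,C(G/H)\otimes\E)&\cong\KK_*(\A\rtimes H,\E)
\end{aligned}
\end{equation}
for every subgroup $H$ and every $\E$ with trivial action.

Let $\chi$ be a one-dimensional character of $G$ with kernel $L$, and let $S_\chi$
be the unit circle with $G$ acting through $\chi$. There are exact triangles
\begin{equation}\label{eq-circle}
\begin{gathered}
\C\xrightarrow{1-\chi}\C\to C(S_\chi)\to\Sigma\C,\\
C(S_\chi)\to C(G/L)\to C(G/L)\to\Sigma C(S_\chi).
\end{gathered}
\end{equation}
The first comes from the inclusion of the circle in the disc and equivariant Bott
periodicity. The second comes from the inclusion of one orbit in the circle, whose
complement is $G/L\times\mathbb R$.

\subsection{The equivariant bootstrap class}

Let $\Boot^G$ denote the class of $G$-$C^*$-algebras that are $\KK^G$-equivalent to
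an action on a type~I algebra. For $G=1$ this is the class of algebras satisfying
the UCT. We use the following consequences of \cite[Theorem~3.10]{DEM} and
\cite[Corollary~3.13]{AK}.

\begin{theorem}[{\cite[Corollaries~3.3 and~3.4]{MNa24}}]\label{thm-cited}
Let $G$ be a finite group.
\begin{enumerate}
\item $\Boot^G$ is the localizing subcategory of $\KK^G$ generated by the algebras
$C(G/H)$ for the cyclic subgroups $H$ of $G$.
\item If $\KK^H_*(\A,\B)=0$ for all cyclic subgroups $H$, then $\KK^G_*(\A,\B)=0$.
\end{enumerate}
\end{theorem}

By (1) and \cite[Theorem~3.16]{Mey08}, every $\A$ fits into an exact triangle
\begin{equation}\label{eq-cell}
\B\to\A\to\N\to\Sigma\B
\end{equation}
with $\B\in\Boot^G$ and $\K_*(\N\rtimes H)=0$ for all cyclic $H$.

\begin{definition}
A $G$-$C^*$-algebra $\N$ is a \emph{phantom} if $\N\rtimes H\simeq0$ in $\KK$ for
every cyclic subgroup $H$ of $G$, including the trivial one.
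\end{definition}

\begin{remark}\label{rem-phantom}
Let $\N$ be a phantom, let $\D\in\Boot^G$, and let $\E$ have trivial action. Then
\[
(\N\otimes\D)\rtimes G\simeq0\qquad\text{and}\qquad\KK^G_*(\D\otimes\E,\N)=0.
\]
Indeed, each condition defines a localizing subcategory of objects $\D$, and this
subcategory contains the generators in Theorem~\ref{thm-cited}(1). In particular,
$\N\rtimes H\simeq0$ for \emph{every} subgroup $H$, and a phantom in $\Boot^G$ is
equivalent to $0$.
\end{remark}

\subsection{The obstruction classes}

Let $H=\langle g\rangle$ be cyclic of order $m$, and let $\alpha$ be an action of
$H$ on $\A$. Since $H$ is abelian, $\alpha_g$ is equivariant. We put
\[
t=[\alpha_g]\in\KK^H(\A,\A),\qquad \nu=1+t+\dots+t^{m-1},\qquad
\varepsilon_H=\prod_{1\neq\chi\in\widehat H}(1-\chi)\in R(H).
\]

\begin{definition}
For a $G$-$C^*$-algebra $\A$ and $g\in G$, the \emph{obstruction class} at $g$ is
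\[
\omega_g(\A)=\varepsilon_H\cdot(1-t)\in\KK^H(\A,\A),\qquad H=\langle g\rangle.
\]
\end{definition}

The elements $1-t$ for two generators of $H$ divide each other. So whether
$\omega_g(\A)$ is nilpotent depends only on the conjugacy class of
$\langle g\rangle$.

\begin{lemma}\label{lem-basic}
With notation as above, the following hold.
\begin{enumerate}
\item $\varepsilon_H^2=m\varepsilon_H$, and $\varepsilon_H$ restricts to $0$ on
proper subgroups. It acts as $0$ on algebras induced from proper subgroups.
\item The classes $t$, $\nu$ and $\omega_g$ are natural for morphisms in $\KK^H$,
and $t\rtimes H=\id$ in $\KK$.
\item The class $\nu$ is represented by the equivariant $*$-homomorphism
\[
\theta\colon\A\to M_m(\A),\qquad
\theta(a)=\operatorname{diag}(\alpha_h^{-1}(a))_{h\in H}.
\]
It factors in $\KK^H$ through $\A\rtimes H$ with the trivial action.
\end{enumerate}
\end{lemma}

\begin{proof}
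(1) The character of $\varepsilon_H$ is $m$ on the generators of $H$ and $0$
elsewhere. The last claim follows from the projection formula.

(2) Let $x\colon\A\to\B$ be given by an equivariant Kasparov cycle with invariant
operator. The action of $g$ on the Hilbert module is an $H$-equivariant isomorphism
between the cycles for $tx$ and $xt$. The automorphism of $\A\rtimes H$ induced by
$\alpha_g$ is conjugation by the canonical unitary multiplier $u_g$, so its class
is the identity.

(3) Let $H$ act on $\A\rtimes H$ by $\operatorname{Ad}u_h$. This action is Morita
equivalent to the trivial one, and the inclusion $\A\to\A\rtimes H$ is equivariant.
The regular representation $\A\rtimes H\to M_m(\A)$ extends $\theta$ and maps the
$u_h$ to scalar permutation matrices. As $H$ is abelian, it is equivariant for the
entrywise action on $M_m(\A)$. Finally, $[\theta]=\sum_h[\alpha_h^{-1}]=\nu$.
\end{proof}

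\begin{lemma}\label{lem-invertible}
Let $\N$ be a phantom for $H=\langle g\rangle$ whose restriction to every proper
subgroup is equivalent to $0$. Then $\omega_g(\N)$ is invertible.
\end{lemma}

\begin{proof}
Let $\chi\neq1$ have kernel $L$. Then $\N\otimes C(H/L)\simeq\Ind_L^H\Res_L\N\simeq0$.
Tensoring \eqref{eq-circle} with $\N$ shows that $1-\chi$ is invertible on $\N$.
Hence $\varepsilon_H$ is invertible on $\N$, and it equals $m$ there by
Lemma~\ref{lem-basic}(1). By Lemma~\ref{lem-basic}(3), $\nu=0$ on $\N$. So the
invertible element $m=\sum_{j=0}^{m-1}(1-t^j)$ is a multiple of $1-t$ in a
commutative subring, and $1-t$ is invertible.
\end{proof}

\section{Overview of results}\label{sec:overview}

M.~K\"ohler proved a universal coefficient theorem on $\Boot^G$ for $G$ of prime
order, \cite{Koh}, and Meyer used it to classify actions of such groups,
\cite{Mey21}. In the introduction of \cite{Mey21}, Meyer records as unknown whether
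the UCT for $\A$ and $\A\rtimes G$ forces $\A\in\Boot^G$. Meyer and Nadareishvili
later obtained universal coefficient theorems for all finite groups after inverting
$|G|$, \cite{MNa24}, and for cyclic groups of square-free order, \cite{MNa26}.
Building on work of Y.~Arano and Y.~Kubota, \cite{AK}, they showed that membership
of $\Boot^G$ can be tested on cyclic subgroups. They also showed that the UCT for
the crossed products by cyclic subgroups implies the UCT for the crossed products
by all subgroups. They left open whether it implies $\A\in\Boot^G$, see
\cite[\S1 and Corollary~3.5]{MNa24}. We answer both questions in the negative.

\begin{theorem}[Proposition~\ref{prop-induced}]\label{thm-counter}
Let $G$ be a finite group and let $1\neq g\in G$. There is a simple, purely
infinite, stable, exact $C^*$-algebra $\N$ with a pointwise outer action of $G$
such that
\begin{enumerate}
\item $\N\rtimes H$ is $\KK$-contractible for every subgroup $H$ of $G$;
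\item $\omega_g(\N)$ is not nilpotent, while $\omega_k(\N)=0$ whenever
$\langle k\rangle$ is not conjugate to $\langle g\rangle$.
\end{enumerate}
In particular, $\N\not\simeq0$ in $\KK^G$, and $\N\notin\Boot^G$.
\end{theorem}

Skandalis's examples in \cite{Ska} fail the ordinary UCT. Here the algebra and all
its crossed products satisfy it, and the failure is purely equivariant. For $G$ of
prime order, $\omega_g$ is a multiple of $(1-\chi)(1-t)$. The vanishing of this
product is one of the relations in K\"ohler's ring, \cite{Mey21}, so
Theorem~\ref{thm-counter} shows that this relation does not hold in all of $\KK^G$.

Together with Remark~\ref{rem-phantom}, the theorem has the following consequence.

\begin{corollary}
Let $G\neq1$ be finite. The algebras $\D\otimes\E$, with $\D$ a finite-dimensional
$G$-$C^*$-algebra and $\E$ carrying the trivial action, do not generate $\KK^G$ as
a localizing subcategory.
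\end{corollary}

Generation by these objects is the Baum--Connes property for discrete quantum
groups with torsion studied by Y.~Arano and A.~Skalski, \cite{AS}. It thus fails
for the dual of every non-trivial finite group.

In the positive direction, phantoms are the only source of counterexamples, and
they split off.

\begin{theorem}[Corollary~\ref{cor-split}]\label{thm-split}
Let $G$ be finite, and assume that $\A\rtimes H$ satisfies the UCT for all cyclic
subgroups $H$. Then $\A\simeq\B\oplus\N$ with $\B\in\Boot^G$ and $\N$ a phantom.
Both summands are unique up to $\KK^G$-equivalence, and
$\KK^G_*(\B,\N)=\KK^G_*(\N,\B)=0$.
\end{theorem}

This leads to a characterization of the equivariant bootstrap class.

\begin{theorem}[Corollary~\ref{cor-criterion}]\label{thm-criterion}
Let $G$ be finite and let $\A$ be a $G$-$C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item $\A\in\Boot^G$.
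\item For all $g\in G$, the algebra $\A\rtimes\langle g\rangle$ satisfies the UCT
and $\omega_g(\A)^3=0$.
\item For all $g\in G$, the algebra $\A\rtimes\langle g\rangle$ satisfies the UCT
and $\omega_g(\A)$ is nilpotent.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm-counter}(2), no conjugacy class of non-trivial cyclic subgroups
can be left out of the condition on the classes $\omega_g$. On the other hand,
$\omega_g(\A)=0$ if $\alpha_g$ is homotopic to the identity through endomorphisms
commuting with $\alpha_g$. Every element of a connected compact Lie group lies in a
torus, so we get the following.

\begin{corollary}
Suppose that the action of the finite group $G$ on $\A$ extends to a continuous
action of a connected compact Lie group containing $G$. Then $\A\in\Boot^G$ if and
only if $\A\rtimes H$ satisfies the UCT for all cyclic subgroups $H$ of $G$.
\end{corollary}

The original question makes sense for compact Lie groups, with $\Boot^G$ defined in
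the same way. For connected groups, it has a positive answer by arguments of
R.~Meyer and R.~Nest, \cite{MN07}. These turn out to be the only positive cases.

\begin{theorem}[\S\ref{sec:lie}]\label{thm-lie}
For a compact Lie group $G$, the following are equivalent.
\begin{enumerate}
\item Every $G$-$C^*$-algebra whose crossed products by all closed subgroups
satisfy the UCT belongs to $\Boot^G$.
\item $G$ is connected.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm-split} and~\ref{thm-criterion} apply in particular to nuclear
algebras. Our counterexamples, however, are exact and not nuclear, and we do not
know whether a non-zero phantom can be nuclear.

\section{Counterexamples}\label{sec:counter}

Until Proposition~\ref{prop-induced}, we fix a cyclic group $H=\langle g\rangle$ of
order $m\geq2$.

\begin{lemma}\label{lem-group}
There is an infinite hyperbolic group $\Gamma$ with property~(T) and an action of
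$H$ on $\Gamma$ by automorphisms such that every element of $\Gamma\rtimes H$ other
than $1$ has an infinite $\Gamma$-conjugacy class.
\end{lemma}

\begin{proof}
We use standard facts on lattices, for which we refer to \cite{WM,BHV}. Consider
the quaternionic Hermitian form
\[
|x_1|^2+\dots+|x_m|^2-\sqrt2\,|x_0|^2 ,
\]
whose isometry group is $\mathrm{Sp}(m,1)$. Let $\Gamma_0$ consist of the
isometries whose matrix entries are quaternions with coordinates in $\Z[\sqrt2]$.
The Galois conjugate form is definite, so $\Gamma_0$ is a cocompact lattice. It
contains $H$ as the group of cyclic permutations of $x_1,\dots,x_m$.

By Selberg's lemma, $\Gamma_0$ has a torsion-free normal subgroup $\Gamma$ of
finite index. This is a cocompact lattice in a group of real rank one, hence
infinite and hyperbolic. It has property~(T) because $m\geq2$. The subgroup
$\Gamma H$ is a semidirect product.

Suppose that $xh$, with $x\in\Gamma$ and $h\in H$, has a finite $\Gamma$-conjugacy
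class. Then it centralizes a lattice, so $xh=\pm1$ by the Borel density theorem.
Hence $x$ has finite order, and $x=1$. As $-1\notin H$, also $h=1$.
\end{proof}

Let $\lambda$ and $\rho$ be the left and right regular representations of $\Gamma$,
and put $\A=C^*_\lambda(\Gamma)$ and $\mathfrak C=C^*_\rho(\Gamma)$. The group $H$
acts on both through the unitaries $\delta_x\mapsto\delta_{hxh^{-1}}$ on
$\ell^2\Gamma$. We need three known facts.
\begin{itemize}
\item The algebra $\A$ is exact, since $\Gamma$ is hyperbolic, \cite[\S5.3]{BO}.
\item By property~(T), there is a projection $p\in C^*(\Gamma)$ whose image in any
unitary representation is the projection onto the invariant vectors,
\cite[Chapter~17]{BO}. It is fixed by all automorphisms of $\Gamma$.
\item The multiplication map
$\pi\colon\A\otimes_{\max}\mathfrak C\to\mathbb B(\ell^2\Gamma)$ sends the kernel of
$\A\otimes_{\max}\mathfrak C\to\A\otimes_{\min}\mathfrak C$ into the compact
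operators. This is the Akemann--Ostrand property, see \cite{Ska} and
\cite[\S5.3]{BO}.
\end{itemize}

The following functor is an equivariant version of the one used in \cite{Ska}. For
an $H$-$C^*$-algebra $\X$, put
\[
J(\X)=\ker(\X\otimes_{\max}\mathfrak C\to\X\otimes_{\min}\mathfrak C),\qquad
\Psi(\X)=\K_0^H(J(\X)),
\]
where $H$ acts diagonally. Let $\mathfrak U$ be the UHF algebra of type $m^\infty$
with trivial action.

\begin{lemma}\label{lem-functor}
The functor $\Psi$ factors through an $R(H)$-linear functor on $\KK^H$. The map
$\X\to\X\otimes\mathfrak U$ identifies $\Psi(\X\otimes\mathfrak U)$ with
$\Psi(\X)[1/m]$.
\end{lemma}

\begin{proof}
If $\mathfrak Z$ is nuclear, then $-\otimes\mathfrak Z$ is exact and commutes with
both tensor products by $\mathfrak C$. So
$J(\X\otimes\mathfrak Z)=J(\X)\otimes\mathfrak Z$ naturally. This gives homotopy
invariance, stability and the last claim. Both tensor products preserve
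equivariantly split extensions, and the map between them is surjective, so $J$
preserves such extensions by the nine lemma. Thus $\Psi$ factors through $\KK^H$.

Multiplication by a representation $V$ on $\X$ is the composite of
$x\mapsto x\otimes1_V$ and the inverse of $x\mapsto x\otimes1_\C$, both viewed as
maps $\X\to\X\otimes\End(V\oplus\C)$. The functor $J$ takes these to the same two
maps for $J(\X)$. So $\Psi$ is $R(H)$-linear.
\end{proof}

\begin{proposition}\label{prop-detect}
There are $\xi\in\Psi(\A)$ and an $R(H)$-linear map $\varphi\colon\Psi(\A)\to R(H)$
such that $\varphi(\xi)=1$ and $\varphi(t^j\xi)=0$ for $0<j<m$. Consequently,
$\omega_g(\A\otimes\mathfrak U)\neq0$.
\end{proposition}

\begin{proof}
Let $q\in\A\otimes_{\max}\mathfrak C$ be the image of $p$ under
$\gamma\mapsto\lambda(\gamma)\otimes\rho(\gamma)$. It is invariant under the
diagonal action of $H$. Since $\Gamma$ is infinite, $\lambda\otimes\rho$ has no
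non-zero invariant vector in $\ell^2\Gamma\otimes\ell^2\Gamma$. So $q\in J(\A)$, and
we put $\xi=[q]$. The map $\pi$ is equivariant and sends $J(\A)$ into
$\KO(\ell^2\Gamma)$. It induces
\[
\varphi\colon\Psi(\A)\to\K_0^H(\KO(\ell^2\Gamma))=R(H).
\]

Let $h=g^j$. Then $t^j\xi=[(\alpha_h\otimes\id)(q)]$, and
$\pi((\alpha_h\otimes\id)(q))$ is the projection onto the vectors invariant under
\[
\delta_x\mapsto\delta_{h\gamma h^{-1}x\gamma^{-1}},\qquad\gamma\in\Gamma .
\]
The bijection $x\mapsto h^{-1}x$ turns this into the conjugation action of $\Gamma$
on the coset $h^{-1}\Gamma$. An invariant vector in $\ell^2$ is supported on finite
orbits. By Lemma~\ref{lem-group}, the space of invariant vectors is therefore $0$
for $h\neq1$ and $\C\delta_1$ for $h=1$. As $H$ fixes $\delta_1$, we get the stated
values of $\varphi$.

Now $\varphi(\omega_g\xi)=\varepsilon_H$ has infinite order. Hence $\omega_g\xi$ is
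non-zero in $\Psi(\A)[1/m]=\Psi(\A\otimes\mathfrak U)$.
\end{proof}

\begin{proposition}\label{prop-cyclic}
There is an exact phantom $\N_0\not\simeq0$ for $H$ whose restriction to every
proper subgroup is equivalent to $0$.
\end{proposition}

\begin{proof}
The algebra $\mathfrak U$ lies in $\Boot^H$, and $m$ is invertible on it. By
Lemma~\ref{lem-basic}(1), $e=\varepsilon_H/m$ is an idempotent in
$\KK^H(\mathfrak U,\mathfrak U)$. Its image lies in $\Boot^H$, so it is represented
by a type~I algebra $\mathfrak Z$. The algebra $\A'=\A\otimes\mathfrak Z$ is exact,
and it is the image of $e$ on $\A\otimes\mathfrak U$. Hence $m$ is invertible on
$\A'$, and $\Res_L\A'\simeq0$ for every proper subgroup $L$.

Let $\N_0$ be the mapping cone of the homomorphism
$\theta\colon\A'\to M_m(\A')$ of Lemma~\ref{lem-basic}(3). It is exact, being a
subalgebra of $\A'\oplus C([0,1],M_m(\A'))$. For proper subgroups $L$ we have
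$\Res_L\N_0\simeq0$, and so $\N_0\rtimes L\simeq0$. By Lemma~\ref{lem-basic}(2), the
class $\nu\rtimes H$ is multiplication by $m$ on $\A'\rtimes H$, which is
invertible. So also $\N_0\rtimes H\simeq0$.

Suppose that $\N_0\simeq0$ in $\KK^H$. Then $\nu$ is invertible on $\A'$. Since
$(1-t)\nu=0$, we get $1-t=0$ on $\A'$. This means that $e(1-t)=0$ on
$\A\otimes\mathfrak U$, contradicting Proposition~\ref{prop-detect}.
\end{proof}

\begin{proposition}\label{prop-induced}
Theorem~\ref{thm-counter} holds.
\end{proposition}

\begin{proof}
Let $H=\langle g\rangle\subseteq G$ and $\N=\Ind_H^G\N_0$. For a subgroup $L$ of $G$,
the Mackey formula gives
\[
\Res_L\N\cong\bigoplus_{x\in L\backslash G/H}
\Ind_{L\cap xHx^{-1}}^L\Res_{L\cap xHx^{-1}}({}^x\N_0).
\]
By Green's imprimitivity theorem, $\N\rtimes L$ is Morita equivalent to a finite
sum of crossed products of $\N_0$ by subgroups of $H$. This proves (1).

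If $L=\langle k\rangle$ is not conjugate to $H$, then each summand above is
equivalent to $0$ or is induced from a proper subgroup of $L$. So $\omega_k(\N)=0$.
For $L=H$, one of the summands is $\N_0$, on which $\omega_g$ is invertible by
Lemma~\ref{lem-invertible}. This proves (2). Thus $\N\not\simeq0$, and
$\N\notin\Boot^G$ by Remark~\ref{rem-phantom}.

Finally, by \cite[Theorem~2.1]{Mey21}, every action on an exact algebra is
$\KK^G$-equivalent to a pointwise outer action on a simple, purely infinite, stable,
exact algebra. Properties (1) and (2) are invariant under $\KK^G$-equivalence.
\end{proof}

\section{Preliminary homological algebra}\label{sec:algebra}

In this section $G$ is cyclic of order $n$, and $s$ is a faithful character, so
$R(G)=\Z[s]/(s^n-1)$. Put
\[
X=\bigsqcup_{H\subseteq G}G/H,\qquad T=C(X),\qquad \Lambda=\KK^G(T,T).
\]
We have $\KK^G_1(T,T)=0$, and $\Lambda$ is the Grothendieck ring of equivariant
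vector bundles on $X\times X$ under the convolution
$(E*E')_{x,z}=\bigoplus_yE_{x,y}\otimes E'_{y,z}$, see \cite{Del}. As a group,
$\Lambda$ is free on the irreducible bundles, and an orbit with stabilizer $L$
contributes a summand $R(L)=\Z[s]/(s^{|L|}-1)$. The ring $R(G)$ acts centrally.
Modules are right modules.

The first lemma carries the key observation of \cite[\S6]{ARR} over to $\Lambda$:
induced and coinduced modules agree. The role of such dualities in universal
coefficient theorems is studied in \cite{DSS}.

\begin{lemma}\label{lem-dual}
For every abelian group $V$, the $\Lambda$-modules $\Hom_\Z(\Lambda,V)$ and
$V\otimes_\Z\Lambda$ are isomorphic. Consequently, a $\Lambda$-module of finite
injective dimension has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Define $\tau\colon\Lambda\to\Z$ by $\tau(E)=\dim(\bigoplus_xE_{x,x})^G$. Then
\[
\tau(E*E')=\dim\Bigl(\bigoplus_{x,y}E_{x,y}\otimes E'_{y,x}\Bigr)^G .
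\]
For irreducible $E$ and $E'$, Schur's lemma shows that this is $1$ if $E'$ is the
dual of the transpose of $E$, and $0$ otherwise. So $a\mapsto\tau(a\,\cdot\,)$ is a
module isomorphism $\Lambda\to\Hom_\Z(\Lambda,\Z)$. As $\Lambda$ is free of finite
rank over $\Z$, tensoring with $V$ gives the first claim.

A free resolution of $V$ of length one shows that $\pdim(V\otimes\Lambda)\leq1$. An
injective module $I$ embeds in $\Hom_\Z(\Lambda,I)$ and is thus a summand of it, so
$\pdim I\leq1$. If $0\to M\to I\to M'\to0$ is exact and $I$ and $M'$ have projective
dimension at most $1$, then so does $M$. The second claim follows by induction on
the injective dimension.
\end{proof}

The next lemma is known, cf.~\cite{Arn}. We derive it from the following theorem of
S.~Endo and T.~Miyata, \cite[Theorem~1.5]{EM}: if $Q$ is a finite cyclic group and
$V$ is a $\Z Q$-lattice with $H^1(L,V)=0$ for all subgroups $L$, then $V$ is a
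direct summand of a permutation lattice.

\begin{lemma}\label{lem-yoshida}
Let $Q$ be a finite cyclic group and let $W=\bigoplus_{L\subseteq Q}\Z[Q/L]$. Then
$\End_Q(W)$ has global dimension at most $3$.
\end{lemma}

\begin{proof}
It suffices to treat finitely generated modules. Such a module has a free
presentation induced by a map $W^a\to W^b$. Its second syzygy is $\Hom_Q(W,V)$,
where $V$ is the kernel of this map. Choose $W^c\to V$ surjective on $L$-fixed
points for all $L$, and let $V'$ be the kernel. Then $\Hom_Q(W,V')$ is a third
syzygy. Since $H^1(L,W^c)=0$, we have $H^1(L,V')=0$ for all $L$. So $V'$ is a summand
of a power of $W$, and $\Hom_Q(W,V')$ is projective.
\end{proof}

\begin{lemma}\label{lem-quotient}
The ring $\Lambda\otimes\Q$ is semisimple. If $d$ divides $n$ and $p$ is a prime not
dividing $d$, then $\Lambda_{(p)}/(1-s^d)$ has global dimension at most $3$.
\end{lemma}

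\begin{proof}
For $e\mid n$, choose $h\in G$ of order $e$, and put $\zeta_e=s(h)$ and
$Y_e=\End_G(\Z[X^h])$. This is the ring of Lemma~\ref{lem-yoshida} for
$Q=G/\langle h\rangle$. Taking traces of $h$ on fibres defines a ring homomorphism
\[
\Lambda\to Y_e\otimes\Z[\zeta_e],\qquad
E\mapsto\bigl(\operatorname{tr}(h\mid E_{x,y})\bigr)_{x,y\in X^h}.
\]
It is multiplicative because only the points $y\in X^h$ contribute to the trace of
$h$ on $\bigoplus_yE_{x,y}\otimes E'_{y,z}$.

Let $k\subseteq\Q$ be a subring containing $1/e$, and let $\Phi_e$ be the $e$th
cyclotomic polynomial. An orbit in $X\times X$ with stabilizer $L$ contributes
$k[\zeta_e]/(\zeta_e^{|L|}-1)$ to $(\Lambda\otimes k)/\Phi_e(s)$. This is
$k[\zeta_e]$ if $h\in L$. Otherwise it is $0$, as $\zeta_e^{|L|}-1$ then divides
$e$. So the trace map induces an isomorphism
$(\Lambda\otimes k)/\Phi_e(s)\cong Y_e\otimes k[\zeta_e]$. If $1/d\in k$, then
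$k[s]/(1-s^d)=\prod_{e\mid d}k[\zeta_e]$, and hence
\[
(\Lambda\otimes k)/(1-s^d)\cong\prod_{e\mid d}Y_e\otimes k[\zeta_e].
\]

For $k=\Q$ and $d=n$, the right-hand side is semisimple by Maschke's theorem. For
$k=\Z_{(p)}$, the ring $Y_e\otimes k$ has global dimension at most $3$ by
Lemma~\ref{lem-yoshida}. The $k$-algebra $k[\zeta_e]$ is free and separable, so every
module $M$ over $Y_e\otimes k[\zeta_e]$ is a summand of $M\otimes_kk[\zeta_e]$. The
latter has projective dimension at most $3$.
\end{proof}

\begin{proposition}\label{prop-pd}
Let $M$ be a $\Lambda$-module with $\Ext^i_\Lambda(\Lambda/(1-\chi),M)=0$ for all
$\chi\in\widehat G$ and all $i\geq1$. Then $\pdim M\leq1$.
\end{proposition}

\begin{proof}
Let $S$ be a simple module. It is finite and is killed by a prime $p$. The element
$s$ acts as a unit of the finite field $\End_\Lambda(S)$, so its order $d$ on $S$
divides $n$ and is prime to $p$. By Lemma~\ref{lem-quotient}, $S$ has a resolution
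of length $3$ by finitely generated projective modules over $\Lambda_{(p)}/(1-s^d)$.
Localization commutes with $\Ext$ when the first variable is finitely generated.
So the hypothesis for $\chi=s^d$ shows that $\Ext^i_{\Lambda_{(p)}}(-,M_{(p)})$
vanishes on the terms of this resolution for $i\geq1$. Hence
\[
\Ext^i_\Lambda(S,M)=\Ext^i_{\Lambda_{(p)}}(S,M_{(p)})=0\qquad\text{for }i\geq4 .
\]
The same vanishing follows for all finite modules in place of $S$.

Let $I$ be a right ideal of $\Lambda$. Since $\Lambda\otimes\Q$ is semisimple and
$I$ is torsion-free, $c\cdot\id_I$ factors through a free module for some integer
$c\geq1$. So $c$ kills $\Ext^3_\Lambda(I,M)$. The exact sequence
$0\to I\xrightarrow{c}I\to I/cI\to0$ then embeds this group in
$\Ext^4_\Lambda(I/cI,M)=0$. Thus $\Ext^4_\Lambda(\Lambda/I,M)=0$ for all $I$. By
Baer's criterion $M$ has injective dimension at most $3$, and Lemma~\ref{lem-dual}
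applies.
\end{proof}

\section{Actions with crossed products in the UCT class}\label{sec:positive}

We begin with $G$ cyclic and keep the notation of \S\ref{sec:algebra}. For a
$G$-$C^*$-algebra $\B$, we have the countable $\Lambda$-modules
\[
F_i(\B)=\KK^G_i(T,\B)=\bigoplus_{H\subseteq G}\K_i(\B\rtimes H),\qquad i=0,1 .
\]
We call $\B$ \emph{even} if $F_1(\B)=0$. This parity condition takes the place of
real rank zero in \cite{ARR}.

Let $\mathcal P$ be the class of retracts of countable direct sums of copies of $T$.
Every $P\in\mathcal P$ is even and satisfies
$\KK^G(P,\B)\cong\Hom_\Lambda(F_0(P),F_0(\B))$. Since idempotents split, every
countable projective module is of the form $F_0(P)$ with $P\in\mathcal P$.

\begin{lemma}\label{lem-even}
If $\B$ is even, then $\pdim F_0(\B)\leq1$.
\end{lemma}

\begin{proof}
Let $\chi\in\widehat G$ have kernel $L$, and put $T'=T\otimes C(G/L)\in\mathcal P$
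and $Z=T\otimes C(S_\chi)$. Tensoring \eqref{eq-circle} with $T$ gives exact
triangles
\[
T\xrightarrow{1-\chi}T\to Z\to\Sigma T,\qquad Z\to T'\to T'\to\Sigma Z .
\]
Splicing them at $Z$ and at $\Sigma Z$, we obtain a $4$-periodic sequence
\begin{equation}\label{eq-periodic}
\cdots\to T\xrightarrow{1-\chi}T\to T'\to T'\to T\xrightarrow{1-\chi}T\to\cdots .
\end{equation}
Let $f$ be a homological functor that vanishes on $\Sigma T$ and $\Sigma T'$. The
long exact sequences of the two triangles reduce to
\begin{gather*}
0\to f(\Sigma Z)\to f(T)\to f(T)\to f(Z)\to0,\\
0\to f(Z)\to f(T')\to f(T')\to f(\Sigma Z)\to0 .
\end{gather*}
So $f$ takes \eqref{eq-periodic} to an exact sequence. Dually, the same holds for
cohomological functors that vanish on $\Sigma T$ and $\Sigma T'$.

Applying $F_0$, we see that \eqref{eq-periodic} yields a projective resolution of
$\Lambda/(1-\chi)$. Applying $\KK^G(-,\B)$, which is allowed because $\B$ is even, we
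see that $\Ext^i_\Lambda(\Lambda/(1-\chi),F_0(\B))=0$ for $i\geq1$. Now use
Proposition~\ref{prop-pd}.
\end{proof}

For groups of prime order, a finite resolution like the following one can also be
extracted from \cite{Koh}.

\begin{proposition}\label{prop-resolution}
Let $G$ be cyclic and let $\B\in\Boot^G$. There are exact triangles
\[
\B_1\to P_0\to\B\to\Sigma\B_1,\qquad P_2\to P_1\to\B_1\to\Sigma P_2
\]
with $P_0,P_1,P_2\in\mathcal P$.
\end{proposition}

\begin{proof}
Choose $P_0\to\B$ surjective on $F_0$, and let $\B_1$ be its fibre. Since $P_0$ is
even, the long exact sequence shows that $\B_1$ is even. In the same way, choose
$P_1\to\B_1$ surjective on $F_0$, with even fibre $\B_2\in\Boot^G$. The sequence
\[
0\to F_0(\B_2)\to F_0(P_1)\to F_0(\B_1)\to0
\]
is exact, so $F_0(\B_2)$ is projective by Lemma~\ref{lem-even}. Hence there are
$P_2\in\mathcal P$ and a morphism $P_2\to\B_2$ that is an isomorphism on $F_0$ and
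$F_1$. Its cone lies in $\Boot^G$ and has $F_*=0$, so it is equivalent to $0$ by
Theorem~\ref{thm-cited}(1).
\end{proof}

From now on $G$ is an arbitrary finite group.

\begin{proposition}\label{prop-vanish}
Let $\B\in\Boot^G$.
\begin{enumerate}
\item $\KK^G_*(\N,\B)=0$ for every phantom $\N$.
\item $\omega_g(\B)^3=0$ for every $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restriction to a subgroup preserves the bootstrap class and the class of phantoms.
By Theorem~\ref{thm-cited}(2), we may thus assume in both parts that
$G=\langle g\rangle$ is cyclic.

(1) A countably infinite direct sum of copies of $T$ is the finite direct sum of the
algebras $C(G/H)\otimes c_0$. These are coinduced as well as induced: by the second
formula in \eqref{eq-adj},
\[
\KK^G_*(\N,C(G/H)\otimes c_0)\cong\KK_*(\N\rtimes H,c_0)=0 .
\]
So $\KK^G_*(\N,-)$ vanishes on $\mathcal P$. By Proposition~\ref{prop-resolution},
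it vanishes on $\B_1$ and then on $\B$.

(2) The class $\omega_g$ vanishes on $C(G/H)$, because $t=1$ if $H=G$, and
$\varepsilon_G$ acts as $0$ otherwise. By naturality, $\omega_g$ vanishes on
$\mathcal P$, and it also vanishes on $\Sigma\mathcal P$.

Let $\X'\xrightarrow{f}\X\to\X''\to\Sigma\X'$ be an exact triangle with
$\omega_g(\X')^a=0$ and $\omega_g(\X'')^b=0$. Then $\omega_g(\X)^b=fy$ for some
$y\colon\X\to\X'$. Hence $\omega_g(\X)^{a+b}=f\,\omega_g(\X')^a\,y=0$. Applied to the
triangles of Proposition~\ref{prop-resolution}, this gives $\omega_g(\B_1)^2=0$ and
then $\omega_g(\B)^3=0$.
\end{proof}

\begin{corollary}\label{cor-split}
Theorem~\ref{thm-split} holds.
\end{corollary}

\begin{proof}
Consider the triangle \eqref{eq-cell}, and let $H$ be cyclic. Both $\A\rtimes H$ and
$\B\rtimes H$ satisfy the UCT, so $\N\rtimes H$ does. As its $\K$-theory vanishes,
it is $\KK$-contractible. Thus $\N$ is a phantom. By
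Proposition~\ref{prop-vanish}(1), the morphism $\N\to\Sigma\B$ is zero, so
$\A\simeq\B\oplus\N$.

By Remark~\ref{rem-phantom} and Proposition~\ref{prop-vanish}(1), there are no
non-zero morphisms of either degree, in either direction, between an object of
$\Boot^G$ and a phantom. An equivalence between two such decompositions is therefore
diagonal, which gives uniqueness.
\end{proof}

\begin{corollary}\label{cor-criterion}
Theorem~\ref{thm-criterion} holds.
\end{corollary}

\begin{proof}
The crossed products of the generators of $\Boot^G$ are finite-dimensional. So (1)
implies (2) by Proposition~\ref{prop-vanish}(2). Clearly (2) implies (3).

Assume (3), and write $\A\simeq\B\oplus\N$ as in Theorem~\ref{thm-split}. Suppose
that $\N\not\simeq0$. By Theorem~\ref{thm-cited}(2), there is a cyclic subgroup
$H=\langle g\rangle$ with $\Res_H\N\not\simeq0$, and we take $H$ minimal. Then
$\omega_g(\N)$ is invertible by Lemma~\ref{lem-invertible}. It is also nilpotent,
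being a direct summand of $\omega_g(\A)$. Hence $\Res_H\N\simeq0$, a contradiction.
So $\A\simeq\B\in\Boot^G$.
\end{proof}

\section{Compact Lie groups}\label{sec:lie}

For a compact Lie group $G$, the class $\Boot^G$ is the localizing subcategory
generated by the algebras $\Ind_L^GM_n(\C)$, for closed subgroups $L$ acting on
matrix algebras, \cite[Theorem~3.10]{DEM}.

\begin{proof}[Proof of Theorem~\ref{thm-lie}]
Let $G$ be connected, and let $S$ be a maximal torus, of dimension $r$. We follow
\cite{MN07}. Assume that $\E=\A\rtimes S$ satisfies the UCT. With its dual action,
$\E$ is $\KK^{\Z^r}$-equivalent to $\Sigma^rC_0(\mathbb R^r)\otimes\E$, where $\Z^r$
acts on $\mathbb R^r$ by translation. The cubical cell structure builds the latter
algebra in finitely many steps from suspensions of $C_0(\Z^r)\otimes\E$. Under
Baaj--Skandalis duality, \cite{BS}, the algebra $C_0(\Z^r)\otimes\E$ corresponds to
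$\E$ with the trivial $S$-action. So $\Res_S\A\in\Boot^S$, and hence
$C(G/S)\otimes\A\cong\Ind_S^G\Res_S\A$ lies in $\Boot^G$. The Dolbeault operator on
$G/S$ has index $1\in R(G)$. It makes $\A$ a retract of $C(G/S)\otimes\A$, so
$\A\in\Boot^G$.

Now let $Q=\pi_0(G)\neq1$. Choose a phantom $\N\not\simeq0$ for $Q$, and let $G$ act
on it through $Q$. For a closed subgroup $L$ of $G$, consider the functor
\[
\Theta_L\colon\KK^G\to\KK^Q,\qquad\Theta_L(\X)=(\X\otimes C(Q))\rtimes L,
\]
where $L$ acts on $C(Q)$ by left translation and $Q$ acts by right translation.
Then $\Theta_L(\X)\rtimes Q$ is Morita equivalent to $\X\rtimes L$. The substitution
$f(x)\mapsto\alpha_x^{-1}(f(x))$ on $C(Q,\N)$ gives a $Q$-equivariant isomorphism
\[
\Theta_L(\N)\cong\N\otimes\Theta_L(\C).
\]
The algebra $\Theta_L(\C)$ is a direct sum of matrix algebras, so it lies in
$\Boot^Q$. By Remark~\ref{rem-phantom}, $\N\rtimes L\simeq0$ for all $L$.

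The functor $\Theta_G$ is triangulated, preserves countable direct sums, and takes
the generators of $\Boot^G$ to type~I algebras. So it maps $\Boot^G$ into $\Boot^Q$.
Moreover, $\Theta_G(\C)$ has $C(Q)\rtimes Q\simeq\C$ as an equivariant direct
summand, so $\N$ is a retract of $\Theta_G(\N)$ in $\KK^Q$. Since $\N\notin\Boot^Q$,
we conclude that $\N\notin\Boot^G$.
\end{proof}

\end{document}
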